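# Free group automorphisms of maximal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino proved that an outer automorphism of $F_n$ whose fixed subgroups alone make its index maximal is a Dehn twist. We classify the maximal index automorphisms when attracting fixed points are allowed. Both $\Phi$ and $\Phi^{-1}$ have maximal index if and only if $\Phi$ is assembled from Dehn twists and non-rotating pseudo-Anosov maps, glued along a pointwise fixed graph. We also characterise maximality for $\Phi$ alone and give a sharp bound for $\operatorname{ind}\Phi+\operatorname{ind}\Phi^{-1}$. As an application, every automorphism of $F_n$ with trivial fixed subgroup has at most $4n-1$ fixed points in $\partial F_n$. This answers a question of Levitt, previously answered for fully irreducible automorphisms.

## 1. Introduction

Let $n\ge2$ and $\alpha\in\operatorname{Aut}(F_n)$. A fixed point of $\alpha$ in $\partial F_n\setminus\partial\operatorname{Fix}\alpha$ is either attracting or repelling [GJLL]. Let $\operatorname{Att}\alpha$ be the set of attracting ones, and let $a(\alpha)$ be the number of its $\operatorname{Fix}\alpha$-orbits. Two automorphisms are *isogredient* if they are conjugate by an inner automorphism. Put
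$$\operatorname{ind}\alpha=\operatorname{rk}\operatorname{Fix}\alpha+\tfrac12a(\alpha)-1,\qquad \operatorname{ind}\Phi=\sum_{[\alpha]}\max(0,\operatorname{ind}\alpha),$$
where the sum runs over the isogredience classes in $\Phi\in\operatorname{Out}(F_n)$. Extending [BH], Gaboriau, Jaeger, Levitt and Lustig [GJLL] proved that $\operatorname{ind}\Phi\le n-1$. We study the case of equality.

### Previous results

* Let $r(\Phi)=1+\sum_{[\alpha]}\max(0,\operatorname{rk}\operatorname{Fix}\alpha-1)$. Martino [Ma], extending Collins and Turner [CoT], proved that $r(\Phi)=n$ implies that $\Phi$ is a Dehn twist. The converse is due to Cohen and Lustig [CL]. Since $r(\Phi^{-1})=r(\Phi)$, this hypothesis makes the indices of both $\Phi$ and $\Phi^{-1}$ maximal.
* Levitt [Le] proved sharp inequalities between the rank of the fixed subgroup and the growth of an automorphism. Feighn and Handel [FH18] computed the index from a train track map and strengthened the index inequality.
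* For **fully irreducible** $\Phi$, some positive power has maximal index if and only if the attracting tree is geometric ([GJLL]; see also [CH]). Guirardel [Gu] and Handel and Mosher [HM07] proved that if this holds for both $\Phi$ and $\Phi^{-1}$, then $\Phi$ is induced by a pseudo-Anosov map. Handel and Mosher deduced this from an inequality between expansion factors.
* If $\operatorname{Fix}\alpha$ is trivial, the index inequality allows at most $4n$ fixed points in $\partial F_n$. Levitt asked whether $4n$ occurs and, if not, what the best bound is (see [JL]). By the preceding result, $4n$ does not occur for fully irreducible automorphisms. Jäger and Lustig [JL] realised $4n-1$ for every $n\geq3$.

### New results

A *piece* is a triple $(S,P,\psi)$. Here $S$ is a compact connected surface with nonempty boundary, possibly nonorientable, $P$ is a finite subset of its interior, and $\psi$ is a homeomorphism fixing $\partial S\cup P$ pointwise. We allow two kinds of pieces.

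* **Twist piece:** $S$ is an annulus, $P=\emptyset$, and $\psi$ is a power of the Dehn twist.
* **Pseudo-Anosov piece:** $\psi$ is a pseudo-Anosov map of $S$, the set $P$ contains all interior singularities, and $\psi$ preserves each stable and each unstable prong issuing from $\partial S\cup P$.

A prong is an infinite half-leaf. A regular point has two prongs of each type, and an interior singularity has at least three.

Take a finite graph $\Gamma$, possibly disconnected and possibly with isolated vertices. Attach finitely many pieces by maps $\partial S\cup P\to\Gamma$ that are homotopically nontrivial on each boundary circle. The resulting space $X$ has a homeomorphism $h$ equal to the identity on $\Gamma$ and to $\psi$ on each piece. We call $(X,\Gamma,h)$ a *model*.

We say that $\Phi$ is of **Nielsen–Thurston type** if it is induced by $h$, for some connected model and some isomorphism $\pi_1X\cong F_n$. A model with only twist pieces induces a Dehn twist automorphism in the sense of [CL]. In general $X$ is far from a surface. For example, one boundary circle of a piece may be left free while the others are attached along arbitrary nontrivial words in a rose.

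**Theorem A.** *For every $\Phi\in\operatorname{Out}(F_n)$, we have $\operatorname{ind}\Phi=\operatorname{ind}\Phi^{-1}=n-1$ if and only if $\Phi$ is of Nielsen–Thurston type.*

No hypothesis is made on growth or irreducibility, and no power is taken. Martino's theorem is the case without pseudo-Anosov pieces. The theorem of Guirardel and Handel–Mosher concerns the opposite, fully irreducible, case.

The next two statements use train track terminology, recalled in §3. For an attracting lamination $\Lambda$ of $\Phi$, let $\lambda(\Lambda)$ be its expansion factor. Let $\mu(\Lambda)$ be the expansion factor of the dual lamination under $\Phi^{-1}$.

**Theorem B.** *We have $\operatorname{ind}\Phi=n-1$ if and only if $\Phi$ is rotationless and some (equivalently, every) CT representing $\Phi$ satisfies:*

$(*)$ *every NEG edge is fixed or linear, and every EG stratum carries an indivisible Nielsen path.*

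*In that case $\mu(\Lambda)\le\lambda(\Lambda)$ for every attracting lamination $\Lambda$, with equality exactly when $\Lambda$ is geometric. Equality holds for all $\Lambda$ if and only if $\Phi^2$ is of Nielsen–Thurston type.*

**Theorem C.** *If $\Phi$ has $\nu$ nongeometric attracting laminations, then*
$$\operatorname{ind}\Phi+\operatorname{ind}\Phi^{-1}\le 2n-2-\nu/2.$$
*For every $\nu\geq 0$ and $n\ge\max(2,3\nu)$, equality is attained.*

**Corollary D.** *Every automorphism of $F_n$ with trivial fixed subgroup has at most $4n-1$ fixed points in $\partial F_n$.*

By [JL], this is optimal for $n\ge3$.

Three ingredients adapt earlier ideas. Lemma 2.1 extends arguments about ranks in [Ma] and [Le] to the full index. Section 4 uses an idea of [HM07], namely that edges crossed only once by a Nielsen path give dead ends. We carry it out for an arbitrary stratum, in a tree with nontrivial vertex stabilisers. The count in §5 is a variant of those in [BH, §6] and [FH18], and the restriction on NEG edges in $(*)$ is implicit in [FH18].

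## 2. The index of a power

Write $N(\alpha)=\partial\operatorname{Fix}\alpha\cup\operatorname{Att}\alpha$, and write $i_g$ for conjugation by $g$. Call a boundary point *irrational* if no nontrivial element of $F_n$ fixes it. Recall that $\partial A\cap\partial A'=\partial(A\cap A')$ for finitely generated subgroups $A,A'$, and that an attracting point attracts a neighbourhood in $F_n\cup\partial F_n$. The following are immediate consequences of these facts and the definitions.

* Points of $\operatorname{Att}\alpha$ are irrational. Hence $\operatorname{ind}\alpha>0$ if and only if $|N(\alpha)|\ge3$.
* For $k\ge 1$, the set $\operatorname{Att}\alpha$ consists of the points of $\operatorname{Att}\alpha^k$ fixed by $\alpha$. Hence $\operatorname{ind}\alpha>0$ implies $\operatorname{ind}\alpha^k>0$.
* If $A$ is finitely generated and $\alpha(A)=A$, then $\operatorname{Att}(\alpha|_A)\subset\operatorname{Att}\alpha$.

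**Lemma 2.1.** *For $k\ge1$ we have $\operatorname{ind}\Phi\le\operatorname{ind}\Phi^k$. If equality holds, then every $\beta\in\Phi^k$ of positive index has exactly one $k$-th root $\alpha\in\Phi$. Moreover $\operatorname{Fix}\alpha=\operatorname{Fix}\beta$ and $\operatorname{Att}\alpha=\operatorname{Att}\beta$.*

*Proof.* Fix $\beta\in\Phi^k$ of positive index. Put $K=\operatorname{Fix}\beta$ and $R=\{\alpha\in\Phi:\alpha^k=\beta\}$. Choose representatives $\alpha_1,\dots,\alpha_s\in R$ of the positive index isogredience classes whose $k$-th powers are isogredient to $\beta$. It suffices to show that
$$\textstyle\sum_j\operatorname{ind}\alpha_j\le\operatorname{ind}\beta, \tag{1}$$
and that equality gives the conclusions for $\beta$. If $s=0$ the inequality is strict, so assume $s\geq1$.

Elements of $R$ commute with $\beta$, so any two differ by some $i_g$ with $g\in K$. Let
$$Q=\langle \alpha_1,\ i_g\ (g\in K)\rangle/\langle\beta\rangle .$$
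A nontrivial inner automorphism fixes only two boundary points, so it is not a power of $\beta$. Thus $K$ embeds in $Q$ as a normal subgroup of finite index. By [KPS], $Q$ acts cocompactly, without inversions and with finite stabilisers, on a tree $U$. The subgroup $K$ acts freely.

The group $Q$ also acts on $\operatorname{Att}\beta$. Its stabilisers there are finite, because $K$ acts freely. So there is an equivariant map from $\operatorname{Att}\beta$ to the vertices of $U$. We regard the points of $\operatorname{Att}\beta$ as *marks* placed at vertices.

In a finite graph with marks, let $\deg v$ be the valence of $v$ plus the number of marks at $v$. Set
$$\omega=-\chi+\tfrac12\#\{\text{marks}\}=\sum_v(\tfrac12\deg v-1).$$
For $Z=U/K$ we have $\omega(Z)=\operatorname{ind}\beta>0$. By repeatedly removing all unmarked leaves of $U$, we may assume that every degree is at least $2$.

Each $\alpha\in R$ has finite order in $Q$, so its fixed set $U^\alpha$ is a nonempty subtree. This subtree carries the marks in $\operatorname{Att}\alpha$. Suppose that $\alpha,\alpha'\in R$, $g\in K$, and $gU^\alpha$ meets $U^{\alpha'}$. Then $i_g\alpha i_g^{-1}$ and $\alpha'$ differ by an element of $K$ that fixes a point, so they are equal.

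Consequently the graphs $Z_j=U^{\alpha_j}/\operatorname{Fix}\alpha_j$, marked by $\operatorname{Att}\alpha_j/\operatorname{Fix}\alpha_j$, embed disjointly in $Z$. Since $\omega(Z_j)=\operatorname{ind}\alpha_j$, comparing degrees proves (1).

If equality holds, every vertex of $Z_1$ has the same degree in $Z_1$ as in $Z$. By connectedness $Z_1=Z$, including the marks, and $U^{\alpha_1}=U$. Hence $R=\{\alpha_1\}$, $\operatorname{Fix}\alpha_1=K$ and $\operatorname{Att}\alpha_1=\operatorname{Att}\beta$. ∎

## 3. Facts about train tracks

Following [FH11], an automorphism $\alpha$ is *principal* in either of two cases:

* $|N(\alpha)|\ge3$;
* $N(\alpha)$ consists of two points, which are neither the ends of an axis nor the ends of a lifted generic leaf of an attracting lamination.

The class $\Phi$ is (forward) *rotationless* if, for all $k\geq1$, the map $\alpha\mapsto\alpha^k$ is a bijection between the principal elements of $\Phi$ and of $\Phi^k$, and $N(\alpha)=N(\alpha^k)$ for principal $\alpha$.

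A *CT* is a relative train track map $f:G\to G$, with filtration $\emptyset=G_0\subset G_1\subset\cdots$ and strata $H_r$, satisfying [FH11, Definition 4.7]. We write $f_\#$ for the tightened image and $Df$ for the map on directions. A turn is *illegal* if an iterate of $Df$ identifies its two directions. A path in $G_r$ is *$r$-legal* if it takes no illegal turn in $H_r$. A *Nielsen path* is a path fixed by $f_\#$. An *INP* is a nontrivial Nielsen path that is not a concatenation of two such paths. We say that $H_r$ *carries* an INP if there is one in $G_r$ that is not contained in $G_{r-1}$.

We use the following published facts.

**(T1) Existence** [FH11, Theorem 4.28, Lemma 4.42]. Every $\Phi$ has a rotationless positive power. A rotationless class is represented by a CT, whose filtration can be chosen to realise any given nested sequence of invariant free factor systems.

**(T2) Strata** [BH, §5], [FH11, §§3–4]. There are three kinds of strata.

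* An *NEG stratum* $H_r$ is a single edge $E$. Either $E$ is fixed, or $f(E)=Eu$ with $u$ a nontrivial closed path in $G_{r-1}$. If $u$ is a Nielsen path, then $E$ is *linear*, and $u=w^d$ for a cyclically reduced, root-free Nielsen path $w$. Otherwise we call $E$ *superlinear*. A fixed edge that is not a loop has both ends in $G_{r-1}$.
* An *EG stratum* $H_r$ has a primitive transition matrix with Perron–Frobenius eigenvalue greater than $1$. The map $Df$ preserves the set of directions in $H_r$. Iterates of $r$-legal paths and circuits are $r$-legal, and no edge of $H_r$ cancels in them.
* Each *zero stratum* is enveloped by a unique higher EG stratum $H_r$, which contains all its vertices. We write $H_r^z$ for the union of $H_r$ and the zero strata it envelops.

**(T3) Nielsen paths** [FH11, Definition 4.7, Corollary 4.19], [HM20, Part I, §1]. Nielsen paths between vertices, and circuits fixed by $f_\#$, are concatenations of fixed edges and INPs. The INPs not carried by EG strata are the paths $Ew^k\bar E$, with $E$ linear and $k\neq0$.

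An EG stratum $H_r$ carries at most one INP up to reversal. It has the form $\rho_r=\sigma_1\bar\sigma_2$, where the legs $\sigma_i$ are $r$-legal and begin with distinct directions in $H_r$. The legs meet at an illegal turn in $H_r$, and $f^k_\#(\sigma_i)=\sigma_i\tau_k$ with $\tau_k$ independent of $i$.

**(T4) Principal vertices** [FH11, §3, Definition 4.7]. Certain vertices are called *principal*. They are fixed, as are all periodic directions at them. They include the endpoints of all NEG edges and all INPs. A periodic vertex that is not principal has exactly two periodic directions, and these lie in one EG stratum. An automorphism in $\Phi$ is principal if and only if the corresponding lift $\tilde f$ fixes a lift of a principal vertex.

**(T5) Rays** [FH11, Lemma 4.36]. Let $\mathcal D$ be the set of fixed directions at principal vertices that belong to EG edges or superlinear edges. Let $\tilde f$ correspond to a principal $\alpha$. A lift $\tilde E$ of a direction in $\mathcal D$, based at a fixed vertex of $\tilde f$, generates a ray $\bigcup_k\tilde f^k_\#(\tilde E)$. This ray ends in $N(\alpha)$ and has no fixed point in its interior. Every point of $\operatorname{Att}\alpha$ is the end of such a ray.

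**(T6) Folds** [FH11, axiom (EG Nielsen Paths), Lemma 4.24], [BFH, §5.3]. Suppose the EG stratum $H_r$ carries an INP $\rho$. Then $H_r^z=H_r$, and $f|_{G_r}$ factors into homotopy equivalences
$$G_r=G^0\xrightarrow{f_1}G^1\longrightarrow\cdots\xrightarrow{f_m}G^m\xrightarrow{\theta}G_r .$$
Each $G^i$ contains $G_{r-1}$. Let $H^i$ be the set of its other edges, and let $\rho^i$ be the tightened image of $\rho$ in $G^i$.

Up to reversal, $\rho^{i-1}$ has a subpath $\bar E_3\,\bar b\,\bar E_1E_2$. Here the $E_j$ lie in $H^{i-1}$, the edges $E_1,E_2$ are different as unoriented edges, and $b\subset G_{r-1}$ may be trivial. The map $f_i$ folds a proper initial segment of $E_2$ onto $E_1b$. Thus $f_i(E_2)=E_1bE_2'$, and $f_i$ is the identity on the other edges.

The map $\theta$ sends $G_{r-1}$ into itself and the edges of $H^m$ bijectively to those of $H_r$.

**(T7) Laminations** [BFH, §3]. The EG strata correspond bijectively to the attracting laminations of $\Phi$. The leaves of $\Lambda_r$ are the lines whose finite subpaths occur in the paths $f^k_\#(E)$ with $E\subset H_r$. A leaf is generic if both of its ends contain all these paths. The expansion factor of $\Lambda_r$ is the Perron–Frobenius eigenvalue of $H_r$. For a class that is not rotationless, one passes to a power and takes the corresponding root.

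Having the same smallest carrying free factor defines a bijection, called duality, between the attracting laminations of $\Phi$ and those of $\Phi^{-1}$.

**(T8) Geometric strata** [FH11, Corollary 4.19], [HM20, Part I, Facts 1.42 and 2.3, Definition 2.1, Propositions 2.15 and 2.18]. An EG stratum is *geometric* if and only if it carries a closed INP. This property depends only on the lamination and is preserved by duality. An INP carried by a nongeometric EG stratum crosses some edge of that stratum exactly once.

If $H_r$ is geometric, then the base point of $\rho_r$ is not in $G_{r-1}$, and the following data exist:

* a compact connected surface $S$, with boundary circles $\partial_0,\dots,\partial_\ell$, and a pseudo-Anosov map $\psi$ of $S$;
* a complex $Y=G_{r-1}\cup S$, in which $\partial_1,\dots,\partial_\ell$ are attached along homotopically nontrivial loops;
* a homotopy equivalence $Y\to G_r$ that is the identity on $G_{r-1}$, whose restriction $u:S\to G_r$ satisfies $u\psi\simeq fu$ and $u(\partial_0)\simeq\rho_r$.

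The map $u$ is $\pi_1$-injective and takes the leaves of the unstable lamination of $\psi$ onto the leaves of $\Lambda_r$.

We also note one consequence of (T2). Every EG stratum $H_r$ is crossed by an $r$-legal circuit: cut a long path $f^k_\#(E)$ at two occurrences of the same oriented edge of $H_r$.

## 4. EG strata that carry a Nielsen path

In this section $f$ is a CT representing $\Phi$, and $H_r$ is an EG stratum carrying an INP $\rho$. Let $M_{EE'}$ be the number of times that $f(E)$ crosses $E'$, for edges $E,E'$ of $H_r$. Put $\lambda=\lambda(\Lambda_r)$ and $\mu=\mu(\Lambda_r)$.

Let $B$ be the fundamental group of the component of $G_r$ containing $H_r$. In the universal cover of that component, collapse every edge lying over $G_{r-1}$. This gives a $B$-tree $T$ with trivial edge stabilisers. Give its edges the Perron–Frobenius lengths.

A lift of $f$ induces a surjective map $\varphi:T\to T$, which we take to stretch each edge uniformly by $\lambda$. It satisfies $\varphi(gx)=\alpha(g)\varphi(x)$, where $\alpha\in\Phi$ preserves $B$.

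Lifts of $\rho$ give segments in $T$. The two legs have equal length, since $\lambda|\sigma_i|=|\sigma_i|+|\tau_1|$. Call two distinct points *partners* if they lie on one such segment, symmetrically about its midpoint. A *chain* is a finite sequence of distinct points in which consecutive points are partners.

**Lemma 4.1.**

1. *Every pair of partners is the $\varphi$-image of a pair of partners.*
2. *There is $L$ such that any two points in a fibre of $\varphi$ are joined, within that fibre, by a chain of at most $L$ points.*
3. *The map $\varphi$ is injective on vertices.*
4. *Exactly one direction in $H_r$ is not periodic. Every vertex of $H_r$ has a periodic direction in $H_r$.*

*Proof.* By (T6), $\varphi$ factors as $T=T_0\to T_1\to\dots\to T_m\to T$. The last map is bijective on edges, so it is an isomorphism of trees. Give each edge of $T_i$ the length of its image edge path in $T$, divided by $\lambda$. This agrees with the given metric on $T_0$, and each fold is isometric on edges. Define partners in $T_i$ using $\rho^i$.

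We claim that $T_i\to T$ is a homothety on each half of each lift of $\rho^i$. For $i=0$ this holds because the legs are $r$-legal. If it holds for $i-1$, then $f_i$ is isometric on both halves of a lift of $\rho^{i-1}$. Tightening removes equal lengths from their images and leaves the two halves of a lift of $\rho^i$. This proves the claim.

The same argument shows that every pair of partners in $T_i$ is the image of a pair in $T_{i-1}$. Since $f_\#(\rho)=\rho$, part 1 follows.

By the claim, the turn $\{E_1,E_2\}$ folded by $f_i$ is at the midpoint of $\rho^{i-1}$. Remove from $T_{i-1}$ the segment $(0,|E_1|]$ of every lift of $E_2$. What remains contains all vertices and maps bijectively to $T_i$. Each removed point has the same image as its partner on the adjacent lift of $E_1$. Hence each fibre of $f_i$ consists of one point together with some of its partners.

This proves part 3. It also proves part 2, by lifting chains through the $m$ folds one at a time.

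For part 4, consider $Df_i$ as a map from the directions of $H^{i-1}$ to those of $H^i$. It identifies only the pair $\{E_1,E_2\}$, and it misses only $E_2'$. After $E_1b$ is cancelled, the central turn of the image of $\rho^{i-1}$ is $\{Df_i(E_3),E_2'\}$. This turn is nondegenerate, because $E_2'$ is not in the image of $Df_i$. It is therefore the central turn of $\rho^i$.

So the direction missed by each fold is one of the two directions identified by the next fold. This holds cyclically, through $\theta$. Therefore the image of $Df^k$ omits exactly one direction of $H_r$, the same one for all $k\geq1$, and this direction belongs to the illegal turn of $\rho$. All other directions of $H_r$ are periodic, including the other direction of that turn. ∎

**Proposition 4.2.** *We have $\mu\le\lambda$, with equality if and only if $H_r$ is geometric.*

*Proof.* Let $I$ be the set of edges of $H_r$ that $\rho$ crosses at least twice, and let $M_I$ be the corresponding principal submatrix of $M$. Fix $\kappa$ larger than both $1$ and the spectral radius of $M_I$. We will show that $\mu\le\kappa$.

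*Step 1: the fibres of $\varphi^k$ have diameter $O(\kappa^k)$, uniformly.*

Suppose $\varphi^k(y)=\varphi^k(y')=x$. We build chains $\gamma_j\subset\varphi^{-j}(x)$ from $\varphi^{k-j}(y)$ to $\varphi^{k-j}(y')$, starting with $\gamma_0=(x)$. Given $\gamma_{j-1}$, lift each of its steps by Lemma 4.1(1), and join the lifted steps inside the fibres by Lemma 4.1(2). The result is a chain $\gamma_j$ that maps into $\gamma_{j-1}$, with at most $L$ points over each point.

Call a point of $\gamma_j$ *exceptional* if it is an end of the chain or a vertex of $T$. By Lemma 4.1(3), there are at most three exceptional points. Any other point lies inside an edge and has at least two partners. That edge lies over $I$, because an edge crossed only once by $\rho$ has each of its lifts in a single lift of $\rho$.

Let $n_j(E)$ be the number of nonexceptional points of $\gamma_j$ lying over $E\in I$. A point inside a lift of $E'$ has exactly $M_{EE'}$ preimages over $E$, since $\alpha$ is bijective and edge stabilisers are trivial. Thus
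$$n_j(E)\le\sum_{E'\in I}M_{EE'}\,n_{j-1}(E')+3L .$$
So $\gamma_k$ has $O(\kappa^k)$ points. Partners are at distance at most $|\rho|$, and Step 1 follows.

*Step 2: for $g\in B$, the translation length $\|\alpha^{-k}(g)\|_T$ is $O(\kappa^k)$.*

Fix a vertex $x$, and let $J$ be the number of edges in $[x,gx]$. Choose $y\in\varphi^{-k}(x)$. Then $\alpha^{-k}(g)y\in\varphi^{-k}(gx)$. Each edge of $[x,gx]$ is the $\varphi^k$-image of a segment contained in one edge of $T$. So we can travel from $y$ to $\alpha^{-k}(g)y$ along $J$ such segments, making $J+1$ jumps within fibres of $\varphi^k$. Now apply Step 1.

*Step 3: comparison with the inverse.*

Choose a CT $f':G'\to G'$ for a rotationless power $\Phi^{-e}$, in which filtration elements $G'_t\subset G'_{t'}$ realise the free factor systems of $G_{r-1}\subset G_r$. By (T7), the lamination dual to $\Lambda_r$ belongs to a stratum $H'_s$ with $t<s\le t'$. Its eigenvalue is $\mu^e$.

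An $s$-legal circuit crossing $H'_s$ is carried by $G_r$ but not by $G_{r-1}$. It is therefore represented by some $g\in B$. Let $T'$ be the universal cover of $G'$ with the edges over $G'_t$ collapsed. Then $\|\alpha^{-ek}(g)\|_{T'}\ge c\mu^{ek}$ for some $c>0$.

The vertex stabilisers of $T$ fix points in $T'$, so there is a $B$-equivariant Lipschitz map $T\to T'$. Step 2 now gives $\mu\le\kappa$.

*Conclusion.* It follows that $\mu\le\lambda$. If $H_r$ is nongeometric, then by (T8) the matrix $M_I$ is a proper principal submatrix of the irreducible matrix $M$. Its spectral radius is smaller than $\lambda$, so $\mu<\lambda$. If $H_r$ is geometric, the dual stratum is geometric and carries an INP. Applying the inequality to $\Phi^{-e}$ gives $\lambda\le\mu$. ∎

**Corollary 4.3.** *If the strata of two dual laminations both carry INPs, then the laminations are geometric.*

*Proof.* Proposition 4.2 gives $\mu\le\lambda\le\mu$. ∎

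## 5. Counting the index

**Proposition 5.1.** *Let $f$ be a CT representing $\Phi$, with $q$ superlinear edges. Then*
$$2(n-1-\operatorname{ind}\Phi)=q+\sum_{H_r\ \mathrm{EG}}\delta_r,$$
*where $\delta_r=0$ if $H_r$ carries an INP, and $\delta_r\ge1$ otherwise.*

*Proof.* Form a graph $\Sigma$ whose vertices are the principal vertices. It has one edge for each fixed edge, one loop $Ew\bar E$ for each linear edge, and one edge for each INP $\rho_r$ of an EG stratum. By (T3) and (T4), the components $C$ of $\Sigma$ correspond bijectively to the isogredience classes $[\alpha_C]$ of principal automorphisms.

*Fixed subgroups.* By (T3), the natural map $\pi_1C\to\operatorname{Fix}\alpha_C$ is onto. Distinct oriented edges of $\Sigma$ begin with distinct directions of $G$, except for the two orientations of a loop $Ew\bar E$. So a reduced path in $\Sigma$ gives a reduced path in $G$, once powers of these loops are written as $Ew^k\bar E$. Hence $\pi_1C\cong\operatorname{Fix}\alpha_C$.

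*Attracting points.* A ray as in (T5) cannot end in $\partial\operatorname{Fix}\alpha_C$. Otherwise it would share arbitrarily long initial segments with Nielsen paths. By (T3) it would then begin with a lift of some $\rho_r^{\pm1}$, and so contain a fixed point in its interior. Thus these rays end precisely at the points of $\operatorname{Att}\alpha_C$.

Suppose two distinct rays have the same end. The path between their origins has no interior fixed point, so it is an INP. It begins with a direction in $\mathcal D$, so it is a lift of some $\rho_r^{\pm1}$. Conversely, by (T3), the rays along the two legs of a lift of $\rho_r$ have the same end. Therefore $a(\alpha_C)$ is the number of directions of $\mathcal D$ based in $C$, minus the number of edges $\rho_r$ in $C$.

Let $\varepsilon_r$ be $1$ if the EG stratum $H_r$ carries an INP, and $0$ otherwise. Principal automorphisms have nonnegative index, and they include all automorphisms of positive index. Hence
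$$2\operatorname{ind}\Phi=-2\chi(\Sigma)+|\mathcal D|-\sum_r\varepsilon_r. \tag{2}$$

*The defect.* A nonprincipal vertex $v$ meets only EG and zero strata. Let $H_{r(v)}$ be the lowest EG stratum containing it. For any vertex $v$ and EG stratum $H_r$, let $c_r(v)$ be the number of directions of $H_r^z$ at $v$, reduced by

* the number of fixed directions of $H_r$ at $v$, if $v$ is principal;
* $2$, if $v$ is not principal and $r=r(v)$;
* $0$, otherwise.

Subtracting (2) from $2(n-1)=\sum_v(\operatorname{valence}(v)-2)$ gives the stated formula, with
$$\delta_r=\sum_vc_r(v)-\varepsilon_r .$$

Every $c_r(v)$ is nonnegative. This needs proof only when $v$ is not principal and $r=r(v)$. In that case all directions of $G_r$ at $v$ lie in $H_r^z$. By primitivity, some $r$-legal path $f^k_\#(E)$ passes through $v$, so there are at least two such directions.

Suppose $\varepsilon_r=0$. There is an illegal turn in $H_r$. Otherwise $f_\#$, which permutes the circuits of $G_r$, would multiply all their Perron–Frobenius $H_r$-lengths by $\lambda(\Lambda_r)>1$. This is impossible, since there is a least positive such length. Let $v$ be the vertex of an illegal turn in $H_r$.

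* If $v$ is principal, one direction of the turn is not fixed.
* If $v$ is not principal and $r=r(v)$, the $r$-legal path above takes a different turn at $v$. So there is a third direction.
* In the remaining case, $c_r(v)\ge2$.

In each case $c_r(v)\geq1$, so $\delta_r\ge1$.

Suppose $\varepsilon_r=1$. Then $H_r^z=H_r$, and by Lemma 4.1(4) every vertex $v$ of $H_r$ has a periodic direction in $H_r$. If $v$ is not principal, both of its periodic directions lie in $H_r$. It then lies in no other EG stratum, since such a stratum would supply a further periodic direction. So $r(v)=r$. In all cases, therefore, $c_r(v)$ counts the nonperiodic directions of $H_r$ at $v$. Lemma 4.1(4) gives $\delta_r=0$. ∎

**Lemma 5.2.** *Let $v\notin G_{r-1}$ be a principal vertex of an EG stratum $H_r$. Then there are two fixed directions of $H_r$ at $v$ whose rays form a generic leaf of $\Lambda_r$.*

*Proof.* Some path $f^k_\#(E)$ passes through $v$, necessarily by a legal turn in $H_r$. After further iteration, the two directions of this turn are distinct and periodic, hence fixed. Every finite subpath of the line formed by their rays occurs in a further iterate of $E$. By primitivity, both ends contain all iterates of all edges of $H_r$. ∎

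**Proposition 5.3.** *If $\operatorname{ind}\Phi=n-1$, then $\Phi$ is rotationless.*

*Proof.* We first show that in a rotationless class of index $n-1$, every principal automorphism has positive index. By Proposition 5.1, a CT for such a class satisfies $(*)$. By (T6), it has no zero strata.

Suppose that $\alpha_C$ has index $0$. Then $N(\alpha_C)$ consists of two points that are not the ends of an axis. So $\operatorname{Fix}\alpha_C$ is trivial and $C$ is a tree. Take a vertex $v$ of $C$, and let $H_r$ be the lowest stratum containing $v$. If $H_r$ were fixed or linear, (T2) would give a loop of $\Sigma$ at $v$. So $H_r$ is EG. By Lemma 5.2, $N(\alpha_C)$ is the pair of ends of a generic leaf, which contradicts principality.

Now let $\operatorname{ind}\Phi=n-1$, and choose $k\geq1$ with $\Phi^k$ rotationless. By Lemma 2.1, all positive powers of $\Phi$ have index $n-1$. If $\alpha\in\Phi^m$ is principal, then so is $\alpha^k$, because $N(\alpha)\subset N(\alpha^k)$. Thus $\operatorname{ind}\alpha^k>0$. Lemma 2.1, applied to $\Phi^m$, gives $\operatorname{ind}\alpha>0$.

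So in every positive power of $\Phi$, the principal automorphisms are exactly those of positive index. The equality case of Lemma 2.1 now says that $\Phi$ is rotationless. ∎

## 6. Models have maximal index

We use the following standard facts of Nielsen–Thurston theory [FLP], [CB]. Let $\psi$ be a pseudo-Anosov map of a compact surface $S$ with boundary. We consider prongs issuing from the boundary or from periodic points.

* **(S1)** Each lifted unstable prong has an endpoint in $\partial\pi_1S$, and distinct lifted unstable prongs have distinct endpoints. If a lift of $\psi$ preserves such a prong, its endpoint is attracting for the corresponding automorphism.
* **(S2)** Every boundary circle has an unstable prong. If a finite set $P$ contains the interior singularities, the number of unstable prongs issuing from $\partial S\cup P$ is $2(|P|-\chi(S))$. This is the Euler–Poincaré formula.
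* **(S3)** A lift of $\psi$ that fixes both ends of a lifted leaf of the unstable lamination either fixes an interior point or preserves a boundary line. Indeed, once the boundary components are collapsed, it acts as a homothety on the corresponding leaf of the foliation.

When $\psi$ preserves all boundary prongs, we take it to be the identity on $\partial S$, as in [FLP].

Let $(X,\Gamma,h)$ be a model for $\Phi$. It gives a graph of groups decomposition of $F_n$. The vertex groups are the fundamental groups of the pieces and of the components of $\Gamma$. The edge groups are cyclic or trivial, so stabilisers of distinct vertices of the Bass–Serre tree have cyclic or trivial intersection. Hence:

**(M)** *An irrational point lies in the boundary of the stabiliser of at most one vertex.*

For a component $C$ of $\Gamma$, let $\alpha_C\in\Phi$ be given by a lift of $h$ that fixes a lift of $C$ pointwise. It is well defined up to isogredience. Let $\operatorname{pr}(C)$ be the number of unstable prongs issuing from points glued to $C$, and put
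$$\iota(C)=-\chi(C)+\tfrac12\operatorname{pr}(C).$$

**Lemma 6.1.** *Let $C_1,\dots,C_s$, with $s\ge1$, be distinct components such that each $\alpha_{C_j}$ is isogredient to $\alpha$. Then $\operatorname{ind}\alpha\ge\sum_j\iota(C_j)$.*

*Proof.* The lift of $h$ corresponding to $\alpha$ fixes pointwise a lift $\tilde C_j$ of each $C_j$. These lifts give vertices $v_j$ of the Bass–Serre tree, in distinct orbits. Their stabilisers $\pi_1C_j$ lie in $K=\operatorname{Fix}\alpha$.

Choose a cocompact $K$-invariant subtree containing the $v_j$. The vertex groups $K_v$ of the quotient graph of groups are finitely generated, since $K$ and the edge groups are. If $t$ edges have trivial group, Euler characteristics give
$$\operatorname{rk}K-1=\sum_v(\operatorname{rk}K_v-1)+t .$$
Orient a maximal tree of the quotient towards $v_1$. This assigns to each other vertex with trivial group its own edge with trivial group. Hence $\operatorname{rk}K-1\ge-\sum_j\chi(C_j)$.

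Each prong counted by $\operatorname{pr}(C_j)$ has a lift starting on $\tilde C_j$. This lift is invariant, so by (S1) its endpoint lies in $\operatorname{Att}\alpha$. By (M) and (S1), different prongs give endpoints in different $F_n$-orbits. Thus $a(\alpha)\ge\sum_j\operatorname{pr}(C_j)$. ∎

**Proposition 6.2.** *If $\Phi$ is of Nielsen–Thurston type, then $\operatorname{ind}\Phi=\operatorname{ind}\Phi^{-1}=n-1$. Moreover, some $\alpha\in\Phi$ has both positive index and nontrivial fixed subgroup.*

*Proof.* By Lemma 6.1 and (S2),
$$\operatorname{ind}\Phi\ge\sum_C\iota(C)=-\chi(\Gamma)+\sum_{\text{pieces}}\bigl(|P|-\chi(S)\bigr)=n-1 .$$
The last equality is the Euler characteristic formula for the graph of groups. The same argument applies to the model $(X,\Gamma,h^{-1})$.

If there is a pseudo-Anosov piece, take $C$ to be a component to which one of its boundary circles is glued. Otherwise $-\chi(\Gamma)=n-1>0$, and we take $C$ with $\chi(C)<0$. In both cases $\pi_1C\ne1$ and $\iota(C)>0$, so $\alpha_C$ is as required. ∎

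## 7. Constructing a model

A *weak model* is defined like a model, except that prongs at regular points of $P$ need not be preserved. If $(X,\Gamma,h)$ is a weak model, then $(X,\Gamma,h^2)$ is a model.

**Proposition 7.1.** *If $\operatorname{ind}\Phi=n-1$ and every attracting lamination of $\Phi$ is geometric, then $\Phi$ has a weak model.*

*Proof.* By Propositions 5.1 and 5.3 and by (T6), $\Phi$ has a CT $f:G\to G$ in which every stratum is fixed, linear or geometric.

**Step 1: the pseudo-Anosov maps do not rotate prongs.**

Let $H_r$ be geometric, with $S,\psi,Y,u$ as in (T8), and put $A=u_*\pi_1S<F_n$. We first note:

$(\dagger)$ *If $\alpha\in\Phi$ fixes an irrational point of $\partial A$, then $\alpha(A)=A$, and $\alpha|_A$ is induced by a lift of $\psi$.*

Indeed, write $\alpha=i_g\alpha_0$, where $\alpha_0$ preserves $A$ and is induced on $A$ by a lift of $\psi$. Then $A\cap gAg^{-1}$ is not cyclic. Free factors are malnormal, so $g$ lies in the fundamental group of the component of $Y$ containing $S$. That group has a cyclic splitting with $A$ as a vertex group, so $g\in A$. This proves $(\dagger)$.

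Let $z$ be an interior singularity or a boundary line of $\tilde S$. For some $k\geq1$, a lift of $\psi^k$ preserves $z$ and all of its prongs. This lift induces the restriction to $A$ of some $\beta\in\Phi^k$. There are at least three unstable prongs at $z$, so $\operatorname{ind}\beta>0$.

By Lemma 2.1, some $\alpha\in\Phi$ fixes the endpoints of these prongs. By $(\dagger)$ and (S1), a lift of $\psi$ preserves $z$ and each of its unstable prongs. It also preserves each stable prong, since these alternate with the unstable ones. Thus $(S,P,\psi)$ is a pseudo-Anosov piece, where $P$ is the set of interior singularities.

**Step 2: the inductive statement.**

For each $r$ we construct:

* a possibly disconnected weak model $(X_r,\Gamma_r,h)$;
* a homotopy equivalence $p:X_r\to G_r$ and a homotopy $\Theta$ from $ph$ to $fp$;
* for each principal vertex $v\in G_r$, a point $y_v\in\Gamma_r$ with $p(y_v)=v$.

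The *track* of a point is the path that it traces under $\Theta$. We require two properties.

**(I1)** The track of each $y_v$ is null-homotopic.

**(I2)** Every Nielsen path in $G_r$ between principal vertices $v,v'$ is homotopic rel endpoints to the image of a path in $\Gamma_r$ from $y_v$ to $y_{v'}$.

We will use two enlargements that do not change the homotopy type.

*Whiskers.* Let $y\in\Gamma_r$ have track $\tau$, and let $\sigma$ be a path starting at $p(y)$. Add to $\Gamma_r$ a free edge at $y$, mapped to $\sigma$. Then $\Theta$ extends, and the free end has track $\bar\sigma\,\tau\,f(\sigma)$ up to homotopy.

*Collars.* Let $\gamma$ be a homotopically nontrivial loop in $\Gamma_r$, whose base point has track $\tau$. Attach a $j$-fold twist piece between $\gamma$ and a new circle of $\Gamma_r$. Extend $p$ by retracting the annulus to $\gamma$. Then $\Theta$ extends, and the base point of the new circle has track $p(\gamma)^{-j}\tau$ up to homotopy. Any $j\in\mathbb Z$ may be chosen.

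**Step 3: fixed and linear strata.**

Let $H_r$ be an edge $E$ from $v$ to $v'$. If $v\notin G_{r-1}$, first add an isolated point $y_v$.

If $E$ is fixed, add to $\Gamma_{r-1}$ an edge from $y_v$ to $y_{v'}$, mapped to $E$. By (I1), $\Theta$ extends.

If $f(E)=Ew^d$, use (I2) to choose a loop $\gamma$ in $\Gamma_{r-1}$ at $y_{v'}$ with $p(\gamma)\simeq w$. Add a loop $e$ at $y_v$ to the graph. Attach an annulus between $e$ and $\gamma$, with a spanning arc $\eta$ from $y_v$ to $y_{v'}$. Set $p(\eta)=E$ and $p(e)=Ew\bar E$, and extend $p$ over the remaining 2-cell. Choose the twist so that $h(\eta)\simeq\eta\gamma^d$.

The new space collapses onto $X_{r-1}\cup\eta$, so $p$ is a homotopy equivalence. By (I1), $\Theta$ extends over $\eta$ and $e$. It extends over the 2-cell because graphs are aspherical.

In both cases (I2) follows from (T3).

**Step 4: geometric strata.**

Take the piece $(S,P,\psi)$ from Step 1. Since $\psi$ is the identity on $\partial S$, the free homotopy class of each loop $u(\partial_i)$ is $f$-invariant. By (T3), we may homotope the attaching maps and $u$ so that each $u(\partial_i)$ is a closed Nielsen path at a principal vertex $v_i$. We may also assume that $u(\partial_0)=\rho_r$.

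Write $u(\partial_i)\simeq c_i^{k_i}$ with $c_i$ root-free and $k_i\geq1$. By uniqueness of roots, $c_i$ is a Nielsen path. For $i\geq1$ it lies in $G_{r-1}$. Also $c_0=\rho_r$, because $\rho_r$ is a loop edge of the graph $\Sigma$ of §5, and so belongs to a basis of the fixed subgroup at $v_0$.

Choose a homotopy $\Theta_S$ from $u\psi$ to $fu$. The track of the base point of $\partial_i$ commutes with $u(\partial_i)$. It is therefore homotopic to a power $c_i^{m_i}$.

For $i\ge1$, use (I2) to represent $c_i$ by a loop in $\Gamma_{r-1}$ at $y_{v_i}$. Attach a collar along this loop so that the base point of the new circle has track $c_i^{m_i}$. Glue $\partial_i$ to the new circle by a covering of degree $k_i$. After a homotopy of $u$ fixing the base points, $p$ extends over $S$ by $u$. By (T8) and the gluing lemma for homotopy equivalences, the extension is a homotopy equivalence onto $G_r$.

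On each $\partial_i$ with $i\geq1$, the homotopies $\Theta$ and $\Theta_S$ now have homotopic tracks at the base point. By asphericity, we may adjust $\Theta_S$ so that they agree on $\partial_i$. This extends $\Theta$ over $S$.

Add $\partial_0$ and $P$ to the graph as new components. Attach a collar along $\partial_0$ so that the base point of the new circle has null-homotopic track, and call that point $y_{v_0}$. Recall that $v_0\notin G_{r-1}$. The only new INP is $\rho_r$, so (I2) holds.

It remains to define $y_v$ for the principal vertices $v\ne v_0$ of $G_r\setminus G_{r-1}$. By Lemma 5.2, two rays at $v$ form a leaf of $\Lambda_r$. By (T8), we can choose a lift $\tilde v$ for which the ends of this leaf are the ends in $\partial A$ of a lifted unstable leaf.

Let $\tilde f$ be the lift fixing $\tilde v$, and let $\alpha\in\Phi$ be its automorphism. Both ends of the leaf are attracting for $\alpha$. By $(\dagger)$, $\alpha|_A$ is induced by a lift $\tilde\psi$.

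No nontrivial Nielsen path in $G_r$ starts at $v$, so $\operatorname{Fix}(\alpha|_A)$ is trivial. Hence $\tilde\psi$ preserves no boundary line. By (S3), it fixes an interior point $\tilde x$. Add its image $x$ to $P$ and to the graph, if it is not already there.

The lift of $h$ fixing $\tilde x$ induces $\alpha$ on the nonabelian group $A$. So the lift of $f$ paired with it by $\Theta$ is $\tilde f$. This means that the track of $x$ lifts to a path from $\tilde p(\tilde x)$ to $\tilde f\tilde p(\tilde x)$.

Attach a whisker at $x$, mapped to the projection of a path from $\tilde p(\tilde x)$ to $\tilde v$. The track of its free end lifts to a closed path at $\tilde v$, so it is null-homotopic. Take that end as $y_v$. This completes the induction. ∎

## 8. Proofs of the main results

**Proof of Theorem C.** Choose $k\geq1$ such that $\Phi^k$ and $\Phi^{-k}$ are both rotationless, and take CTs for them. By Corollary 4.3, each nongeometric dual pair of laminations has at least one stratum that carries no INP. Lemma 2.1 and Proposition 5.1 give
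$$\operatorname{ind}\Phi+\operatorname{ind}\Phi^{-1}\le\operatorname{ind}\Phi^k+\operatorname{ind}\Phi^{-k}\le2n-2-\nu/2 .$$

For sharpness, [JL] provides a fully irreducible automorphism of $F_3$ with no nontrivial periodic conjugacy class, five attracting fixed points and six repelling fixed points. Let $\alpha$ be the free product of $\nu$ copies of it with the identity of $F_{n-3\nu}$.

The outer class of $\alpha$ has $\nu$ attracting laminations, one in each factor $F_3$. They are nongeometric: in a CT realising such a factor, that factor contains no closed INP.

The $5\nu$ attracting points lie in distinct $\operatorname{Fix}\alpha$-orbits, because the factors form a malnormal family and meet $\operatorname{Fix}\alpha$ trivially. The same holds for the $6\nu$ repelling points. Therefore
$$\operatorname{ind}\alpha+\operatorname{ind}\alpha^{-1}\ge2(n-3\nu)+\tfrac{11}2\nu-2=2n-2-\nu/2 .\qquad∎$$

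**Proof of Theorem A.** One direction is Proposition 6.2. Conversely, suppose that both indices equal $n-1$. By Theorem C, all attracting laminations are geometric. Proposition 7.1 gives a weak model $(X,\Gamma,h)$.

Let $x$ be a regular point of one of the sets $P$, glued to the component $C$ of $\Gamma$. If $C$ is a tree to which nothing else is glued, discard $C$ and remove $x$ from $P$. This does not change the outer automorphism.

Otherwise, either $C$ is not a tree, or a second marked point is glued to $C$. In both cases $\iota(C)>0$ for the models given by $h^2$ and $h^{-2}$. Let $\alpha\in\Phi$ come from the lift of $h$ fixing a lift $\tilde x$ of $x$. By Lemma 6.1, both $\alpha^2$ and $\alpha^{-2}$ have positive index. Lemma 2.1, applied to $\Phi$ and to $\Phi^{-1}$, gives
$$\operatorname{Att}\alpha=\operatorname{Att}\alpha^{2},\qquad \operatorname{Att}\alpha^{-1}=\operatorname{Att}\alpha^{-2}.$$
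So $\alpha$ fixes the endpoints of all four prongs at $\tilde x$. By (S1), these prongs are preserved. Hence the weak model that remains is a model. ∎

**Proof of Theorem B.** The characterisation by $(*)$ follows from Propositions 5.1 and 5.3. The comparison of expansion factors is Proposition 4.2.

If equality holds for all laminations, then they are all geometric. Proposition 7.1 gives a weak model for $\Phi$, and hence a model for $\Phi^2$. Conversely, if $\Phi^2$ has a model, then Proposition 6.2 and Theorem C show that all laminations are geometric. ∎

**Proof of Corollary D.** Suppose that $\operatorname{Fix}\alpha$ is trivial and that $\alpha$ has at least $4n$ fixed points in $\partial F_n$. The index inequality forces $a(\alpha)=a(\alpha^{-1})=2n$. By Theorem A, the outer class $\Phi$ of $\alpha$ is of Nielsen–Thurston type.

By Proposition 6.2, some $\beta\in\Phi$ has positive index and nontrivial fixed subgroup. It is not isogredient to $\alpha$. Hence $\operatorname{ind}\Phi\ge\operatorname{ind}\alpha+\operatorname{ind}\beta>n-1$, a contradiction. ∎

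**Martino's theorem as a special case.** If $r(\Phi)=n$, then both indices are maximal, so $\Phi$ has a model. A boundary circle of a pseudo-Anosov piece would give an automorphism in $\Phi$ with nontrivial fixed subgroup and an attracting point. That would force $\operatorname{ind}\Phi>r(\Phi)-1=n-1$. So all pieces are annuli, and $\Phi$ is a Dehn twist.
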